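\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\RP}{\mathbb{R}^{n+1}_+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BMOL}{{\rm BMO}_{\mathcal{L}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Balayages associated to Schr\"odinger operators]
{A telescoping proof of the balayage theorem for BMO spaces associated to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\Delta+V$ on $\RR$, $n\ge3$, with $V$ in the reverse H\"older class $B_q$. For $q\ge n$, Chen, Duong, Li, Song and Yan proved that the Poisson balayage of a Carleson measure lies in $\BMOL(\RR)$, and that every compactly supported $f\in\BMOL(\RR)$ is a bounded function plus the balayage of a finite Carleson measure. We give a short proof, valid for all $q\ge n/2$. The measure is given by one formula in terms of stopped dyadic averages of $f$, and its balayage is a telescoping series. The proof needs no Green's theorem, derivative of the Poisson kernel of $\LL$, iteration, averaging over dyadic lattices, or duality.
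\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and let
\[
\LL=-\Delta+V\quad\text{on } L^2(\RR),
\]
where $V\ge0$, $V\not\equiv0$, and $V\in B_q$ for some $q\ge n/2$. The last condition says that $V\in L^q_{\rm loc}(\RR)$ and that, uniformly over balls $B$,
\begin{equation}\label{RH}
\Big(\frac1{|B|}\int_BV^q\,dy\Big)^{1/q}\le \frac{C}{|B|}\int_BV\,dy .
\end{equation}
We write $\PP_t=e^{-t\sqrt{\LL}}$. The kernel of $\PP_t$ is symmetric and lies below the classical Poisson kernel:
\begin{equation}\label{dom}
0\le \PP_t(x,y)\le p_t(x-y),\qquad p_t(z)=\frac{c_n\,t}{(t^2+|z|^2)^{(n+1)/2}},\qquad \int_{\RR}p_t=1 .
\end{equation}

The critical radius of Shen \cite{Shen} is
\[
\rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\,dy\le1\Big\}\in(0,\infty).
\]
For a cube $Q$, let $x_Q$ be its centre, $\ell(Q)$ its sidelength, and $f_Q$ the mean of $f$ on it. The space $\BMOL(\RR)$ of \cite{DGMTZ} consists of those $f\in L^1_{\rm loc}(\RR)$ for which there is $M$ such that
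\begin{align}
\frac1{|Q|}\int_Q|f-f_Q|\,dy&\le M\quad\text{for all cubes } Q,\label{osc}\\
\frac1{|Q|}\int_Q|f|\,dy&\le M\quad\text{whenever } \ell(Q)>\rho(x_Q).\label{big}
\end{align}
The least such $M$ is $\|f\|_{\BMOL}$. The balayage of a measure $\mu$ on $\RP$ is
\begin{equation}\label{bal}
S_{\mu,\PP}(x)=\int_{\RP}\PP_t(x,y)\,d\mu(y,t).
\end{equation}
By \eqref{dom}, $\|S_{\mu,\PP}\|_1\le|\mu|(\RP)$.

Our purpose is to give a simple proof of the next theorem. For $q\ge n$ it is due to Chen, Duong, Li, Song and Yan \cite[Theorem 1.1]{CDLSY}, who asked at the end of their paper whether (ii) extends to $q\ge n/2$.

\begin{thm}\label{main}
Let $V\in B_q$ with $q\ge n/2$.
\begin{itemize}
\item[(i)] For every Carleson measure $\mu$, the integral \eqref{bal} converges absolutely for a.e.\ $x$, and $\|S_{\mu,\PP}\|_{\BMOL}\le C|||\mu|||_c$.
\item[(ii)] Every compactly supported $f\in\BMOL(\RR)$ can be written as
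\[
f=g+S_{\mu,\PP}\quad\text{a.e.},
\]
where $g$ is bounded with compact support, $\mu$ is a finite Carleson measure, and
\[
\|g\|_\infty\le2^n\|f\|_{\BMOL},\qquad |||\mu|||_c\le C\|f\|_{\BMOL},\qquad |\mu|(\RP)\le C\|f\|_1 .
\]
\end{itemize}
\end{thm}

For the classical BMO space, (ii) goes back to Carleson \cite{C}. His proof and those of Uchiyama \cite{U} and Garnett and Jones \cite{GJ} are iterative; Guo \cite{Guo} has recently adapted that method to the Dunkl setting. Wilson \cite{W} replaced the iteration by Green's theorem on sawtooth regions, and used the semigroup law to turn the resulting double layer potentials into balayages. The proof in \cite{CDLSY} follows Wilson. It requires gradient bounds for $\PP_t(x,y)$ and $\PP_tf$, which is where $q\ge n$ enters. The same authors \cite{CDLSY2} later obtained the heat kernel version of (ii) for all nonnegative self-adjoint operators with Gaussian upper bounds on doubling spaces. They use the construction behind their Garnett--Jones theorem, which combines a stopping time with the John--Nirenberg inequality and random dyadic lattices. Representations of this kind also follow by the Hahn--Banach theorem from the duality between BMO and the maximal Hardy space, but that moves the difficulty into the duality theorem.

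Our proof rests on one observation. Put $t_k=2^{-k}$, and let $F_k$ be any integrable functions that vanish for all sufficiently negative $k$. Since $\PP_{t_{k+1}}\PP_{t_{k+1}}=\PP_{t_k}$, we have the discrete Duhamel formula
\begin{equation}\label{tele}
\sum_{k<N}\PP_{t_{k+1}}\big(F_{k+1}-\PP_{t_{k+1}}F_k\big)=\PP_{t_N}F_N ,
\end{equation}
whose left side is already a balayage. We take for $F_k$ the dyadic averages of $f$, updated only when they have moved by a fixed amount. Then $f-\lim F_k$ is bounded, and size estimates for $\PP_t(x,y)$ suffice to show that the measure in \eqref{tele} is a Carleson measure.

The stopping time is the classical one in Garnett's decomposition of dyadic BMO \cite{G,GJ}. The resulting step functions, and the idea of charging their horizontal jumps to the boundaries of the stopping cubes, come from the extension theorem of Varopoulos \cite{V}; see also Hyt\"onen and Ros\'en \cite{HR}. What we add is their insertion in \eqref{tele} and the direct estimate of the resulting measure. Part (i) is the classical argument \cite{G}, combined with the comparison of kernels due to Dziuba\'nski and Zienkiewicz \cite{DZ}. Apart from textbook facts, we quote only the standard estimates in Proposition~\ref{known}, none of which involves BMO or Carleson measures.

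The letter $C$ stands for constants that depend only on $n$ and, through the kernel estimates (as in \cite{CDLSY}), on $q$ and the constant in \eqref{RH}.

\section{Preliminaries}

Cubes have sides parallel to the axes, dyadic cubes are half-open, and $t_k=2^{-k}$ for $k\in\mathbb Z$. We put $\widehat Q=Q\times(0,\ell(Q))$. A real or complex Radon measure $\mu$ on $\RP$ is a Carleson measure when
\[
|||\mu|||_c=\sup_Q\frac{|\mu|(\widehat Q)}{|Q|}<\infty .
\]
It is enough to test dyadic cubes, because any $Q$ is covered by at most $2^n$ dyadic cubes $R$ with $\ell(Q)\le\ell(R)<2\ell(Q)$.

\subsection{Size of the heat and Poisson kernels of Schr\"odinger operators}

By Gehring's lemma \cite{Ge}, a potential in $B_{n/2}$ lies in $B_q$ for some $q>n/2$. So we assume $q>n/2$ from now on, and fix
\[
\delta=\min\{1/2,\ 2-n/q\}>0 .
\]
Let $\HH_s(x,y)$ and $h_s(x-y)$ be the kernels of $e^{-s\LL}$ and $e^{s\Delta}$. Since $V\ge0$, we have $0\le \HH_s(x,y)\le h_s(x-y)$.

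In the next statement, (a) is \cite[Lemma 1.4]{Shen}, (b) is from \cite{DZ,K}, and (c) is \cite[Proposition 2.16]{DZ}. All three are collected in \cite[Section 3]{MSTZ}.

\begin{prop}\label{known}
There are $k_0\ge1$ and a nonnegative Schwartz function $\omega$ such that, for $x,y\in\RR$ and $s>0$,
\begin{itemize}
\item[(a)] $\displaystyle C^{-1}\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-k_0}\le\frac{\rho(y)}{\rho(x)}\le C\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{k_0/(k_0+1)}$;
\smallskip
\item[(b)] $\displaystyle \HH_s(x,y)\le Cs^{-n/2}e^{-|x-y|^2/(5s)}\Big(1+\frac{\sqrt s}{\rho(x)}\Big)^{-1}$;
\smallskip
\item[(c)] $\displaystyle h_s(x-y)-\HH_s(x,y)\le\Big(\frac{\sqrt s}{\rho(x)}\Big)^{2-n/q}s^{-n/2}\,\omega\Big(\frac{x-y}{\sqrt s}\Big)$.
\end{itemize}
\end{prop}

Subordination carries (b) and (c) over to the Poisson kernel.

\begin{lem}\label{kernel}
Let $x,y\in\RR$, $t>0$ and $d=t+|x-y|$. Then
\begin{align}
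\PP_t(x,y)&\le Ct\,d^{-n-1}\big(\rho(x)/d\big)^{\delta},\label{far}\\
0\le p_t(x-y)-\PP_t(x,y)&\le Ct\,d^{-n-1}\big(d/\rho(x)\big)^{\delta},\label{near}\\
0\le 1-\PP_t1(x)&\le C\big(t/\rho(x)\big)^{\delta}.\label{mass}
\end{align}
Moreover, $\PP_tF\to F$ in $L^1$ as $t\to0$, for every $F\in L^1(\RR)$.
\end{lem}

\begin{proof}
The kernels $\HH_s(x,y)$ and $h_s(x-y)-\HH_s(x,y)$ are bounded by
\begin{equation}\label{heat}
C\Big(\frac{\sqrt s}{\rho(x)}\Big)^{a}s^{-n/2}\Big(1+\frac{|x-y|}{\sqrt s}\Big)^{-n-2},
\end{equation}
with $a=-\delta$ and $a=\delta$ respectively. The first bound follows from (b). The second follows from (c) if $\sqrt s\le\rho(x)$, and from $\HH_s\ge0$ otherwise. The Poisson kernels are the integrals of the heat kernels against $\frac{t}{2\sqrt\pi}e^{-t^2/(4s)}s^{-3/2}\,ds$. Since $e^{-t^2/(4s)}\le C(1+t/\sqrt s)^{-n-2}$, the integral of \eqref{heat} is at most
\[
\frac{Ct}{\rho(x)^{a}}\int_0^\infty s^{(a-n-3)/2}\Big(1+\frac d{\sqrt s}\Big)^{-n-2}ds=\frac{C't\,d^{\,a-n-1}}{\rho(x)^{a}} ,
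\]
where the integral converges because $|a|<1$. This gives \eqref{far} and \eqref{near}, and integrating \eqref{near} in $y$ gives \eqref{mass}. Finally, $p_t*F\to F$ in $L^1$, while by symmetry, \eqref{mass} and dominated convergence,
\[
\|p_t*F-\PP_tF\|_1\le\int_{\RR}(1-\PP_t1)\,|F|\,dy\to0. \qedhere
\]
\end{proof}

\subsection{Two elementary estimates on cubes}

Let $E_kf(x)$ be the mean of $f$ on the dyadic cube of side $t_k$ containing $x$, and put
\[
w_k(z)=p_{t_{k+1}}(z)\log\big(2+|z|/t_k\big).
\]

\begin{lem}\label{cubes}
If $f$ satisfies \eqref{osc} with $M=1$, then
\begin{equation}\label{log}
|E_kf(x)-E_kf(y)|\le C\log\big(2+|x-y|/t_k\big).
\end{equation}
For every cube $Q$,
\begin{equation}\label{bdry}
\sum_{k:\ t_k\le\ell(Q)}\ \iint_{\RR\times\RR}w_k(x-y)\,|\chi_Q(x)-\chi_Q(y)|\,dy\,dx\le C|Q| .
\end{equation}
\end{lem}

\begin{proof}
Let $J\ni x$ and $J'\ni y$ be dyadic cubes of side $t_k$, and let $j$ be the least integer with $2^{j-1}\ge1+|x-y|/t_k$. Their concentric dilates form a chain
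\[
J\subset2J\subset\dots\subset2^jJ\subset2^{j+1}J'\supset\dots\supset 2J'\supset J'.
\]
By \eqref{osc}, the means of $f$ on consecutive cubes differ by at most $2^n$. This proves \eqref{log}.

By scaling, $\int w_k(z)|z|^{1/2}dz=Ct_k^{1/2}$. So the $k$th term of \eqref{bdry} equals
\[
2\int_Q\int_{Q^c}w_k(x-y)\,dy\,dx\le C\int_Q\Big(\frac{t_k}{\dist(x,Q^c)}\Big)^{1/2}dx\le C\Big(\frac{t_k}{\ell(Q)}\Big)^{1/2}|Q|,
\]
and we sum a geometric series.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of (i)]
Let $|||\mu|||_c=1$. Fix a cube $Q$, and write $\ell=\ell(Q)$, $r=\rho(x_Q)$ and $D=D(y,t)=t+|y-x_Q|$. We have $|\mu|(\{D<s\})\le(2s)^n$ for all $s>0$. Summing over the sets $\{2^js\le D<2^{j+1}s\}$, $j\in\mathbb Z$, we get
\begin{equation}\label{shell}
\int_{\RP}\min\Big\{\frac Ds,\frac sD\Big\}^{\delta}\,\frac{d|\mu|}{D^{n}}\le C\qquad\text{for all } s>0 .
\end{equation}
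Let $U=\{D\ge\sqrt n\,\ell\}$, and split $S_{\mu,\PP}=S_0+S_1$ into the integrals over $U^c$ and $U$. Then $\|S_0\|_1\le|\mu|(U^c)\le C|Q|$. To treat $S_1$, let $x\in Q$ and $(y,t)\in U$, so that $D/2\le t+|x-y|\le2D$.

If $\ell>r$, then $\rho(x)\le C\ell$ by Proposition~\ref{known}(a), and \eqref{far} gives $\PP_t(x,y)\le CD^{-n}(\ell/D)^\delta$. By \eqref{shell}, $|S_1|\le C$ on $Q$. Hence $S_{\mu,\PP}$ satisfies \eqref{big}, and therefore also \eqref{osc}, on $Q$ with $M=C$. Applied to $|\mu|$ and arbitrarily large cubes, this also proves absolute convergence a.e.

If $\ell\le r$, then $\rho(x)\sim r$. We use \eqref{far} where $D\ge r$. Where $D<r$ we use \eqref{near} and the bound $|p_t(x-y)-p_t(x_Q-y)|\le C\ell D^{-n-1}$. Together they give
\[
\big|\PP_t(x,y)-p_t(x_Q-y)\chi_{\{D<r\}}\big|\le \frac{C}{D^n}\Big(\min\Big\{\frac Dr,\frac rD\Big\}^{\delta}+\Big(\frac \ell D\Big)^{\delta}\Big).
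\]
By \eqref{shell}, $S_1$ differs on $Q$ by at most $C$ from the constant $\int_{U\cap\{D<r\}}p_t(x_Q-y)\,d\mu$. This gives \eqref{osc} on $Q$.
\end{proof}

We turn to (ii). By homogeneity we may assume $\|f\|_{\BMOL}=1$. Put $A=2^n$. Since $f\in L^1(\RR)$, there is $k_*\in\mathbb Z$ such that $|E_kf|\le A$ for all $k\le k_*$. Set $F_k=0$ for $k\le k_*$, and for $k\ge k_*$ set
\begin{equation}\label{stop}
F_{k+1}(x)=
\begin{cases}
E_{k+1}f(x)&\text{if } |E_{k+1}f(x)-F_k(x)|>A,\\
F_k(x)&\text{otherwise.}
\end{cases}
\end{equation}
Each $F_k$ is constant on the dyadic cubes of side $t_k$. A dyadic cube of side $t_{k+1}$ on which the first case occurs is called a stopping cube. Let $\GG$ be the family of all stopping cubes and $\Omega$ their union. Thus there are constants $a_Q$ with
\begin{equation}\label{expand}
F_k=\sum_{Q\in\GG,\ \ell(Q)\ge t_k}a_Q\chi_Q .
\end{equation}
For a dyadic cube $R$ we write $\GG(R)=\{Q\in\GG: Q\subseteq R\}$.

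\begin{lem}\label{stopping}
The following hold.
\begin{itemize}
\item[(a)] $|E_kf-F_k|\le A$ and $|F_{k+1}-F_k|\le2A$ for all $k$. In particular, $|a_Q|\le 2A$.
\item[(b)] $F_k(x)=0$ whenever $t_k>\rho(x)$.
\item[(c)] $\sum_{Q\in\GG(R)}|Q|\le2|R|$ for every dyadic cube $R$. Also, $\sum_{Q\in\GG}|Q|\le\|f\|_1$ and $\Omega$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first bound holds by construction. The second follows from the first, since $|E_{k+1}f-E_kf|\le2^n$ by \eqref{osc}.

(b) Let $j\le k$. The cube of side $2t_j>\rho(x)$ centred at $x$ contains the dyadic cube of side $t_j$ containing $x$. So $|E_jf(x)|\le2^n=A$ by \eqref{big}, and \eqref{stop} keeps the value $0$ at $x$ up to step $k$.

(c) Let $Q\in\GG$, and let $Q'$ run over the maximal stopping cubes strictly inside $Q$. By \eqref{stop}, $|f_{Q'}-f_Q|>A$, so
\[
\sum|Q'|\le\frac1A\int_Q|f-f_Q|\,dy\le\frac{|Q|}2 .
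\]
Summing over successive generations, the cubes of $\GG(Q)$ have total measure at most $2|Q|$. Applying this to the maximal cubes of $\GG(R)$ gives the first claim. The maximal cubes $Q$ of $\GG$ are disjoint and satisfy $|f_Q|>A$. Hence their total measure is at most $\|f\|_1/A$, and each of them meets the support of $f$. As their sides are less than $t_{k_*}$, the other two claims follow.
\end{proof}

By (a) and (c), $F=\sum_{Q\in\GG}a_Q\chi_Q$ converges absolutely a.e.\ and in $L^1$, and $F_k\to F$ in both senses. With $\delta_{t_{k+1}}$ the unit mass at $t=t_{k+1}$, we define
\begin{equation}\label{def}
g=f-F,\qquad m_k=F_{k+1}-\PP_{t_{k+1}}F_k,\qquad \mu=\sum_{k}m_k(y)\,dy\otimes\delta_{t_{k+1}} .
\end{equation}

\begin{lem}\label{carleson}
We have $|||\mu|||_c\le C$ and $|\mu|(\RP)\le C\|f\|_1$.
\end{lem}

\begin{proof}
Let $R$ be a dyadic cube, so that $|\mu|(\widehat R)=\sum_{t_k\le\ell(R)}\int_R|m_k|$. By \eqref{dom},
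\begin{align*}
|m_k(x)|&\le|F_{k+1}(x)-F_k(x)|+\big(1-\PP_{t_{k+1}}1(x)\big)|F_k(x)|\\
&\qquad+\int_{\RR}p_{t_{k+1}}(x-y)\,|F_k(x)-F_k(y)|\,dy\\
&=:I_k(x)+II_k(x)+III_k(x).
\end{align*}

For the first term, \eqref{expand} gives
\[
\sum_{t_k\le\ell(R)}\int_RI_k\le2A\sum_{Q\in\GG(R)}|Q| .
\]

The second term vanishes outside $\Omega$. Given $x\in\Omega$, let $j$ be the least integer with $t_j\le\rho(x)$. By Lemma~\ref{stopping}(a) and (b), $F_k(x)=0$ for $k<j$, and $|F_k(x)|\le2A(k-j+1)$ for $k\ge j$. So \eqref{mass} gives
\[
\sum_kII_k(x)\le C\sum_{k\ge j}(k-j+1)\,2^{-(k-j)\delta}\le C,\qquad\text{whence}\quad \sum_k\int_RII_k\le C|R\cap\Omega| .
\]

For the third term, we claim that if $x\in R$, $y\in\RR$ and $t_k\le\ell(R)$, then
\begin{equation}\label{sep}
|F_k(x)-F_k(y)|\le C\log\Big(2+\frac{|x-y|}{t_k}\Big)\sum_{\substack{Q\in\GG(R)\cup\{R\}\\ \ell(Q)\ge t_k}}|\chi_Q(x)-\chi_Q(y)| .
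\end{equation}
By \eqref{log} and Lemma~\ref{stopping}(a), the left side is at most $C\log(2+|x-y|/t_k)$. So it suffices to find one nonzero term in the sum when $F_k(x)\ne F_k(y)$. If $y\notin R$, take $Q=R$. If $y\in R$, then by \eqref{expand} some $Q\in\GG$ with $\ell(Q)\ge t_k$ contains exactly one of $x$ and $y$. This dyadic cube meets $R$ but does not contain it, so $Q\in\GG(R)$. The claim is proved.

Now multiply \eqref{sep} by $p_{t_{k+1}}(x-y)$, integrate, sum in $k$, and apply \eqref{bdry} to each $Q$:
\[
\sum_{t_k\le\ell(R)}\int_RIII_k\le C|R|+C\sum_{Q\in\GG(R)}|Q| .
\]
By Lemma~\ref{stopping}(c), the three estimates add up to $|\mu|(\widehat R)\le C|R|$.

For the total mass we integrate over $\RR$ and sum over all $k$. By \eqref{expand}, inequality \eqref{sep} holds for all $x$, $y$ and $k$ with $\GG$ in place of $\GG(R)\cup\{R\}$. The same three estimates then give
\[
|\mu|(\RP)\le C|\Omega|+C\sum_{Q\in\GG}|Q|\le C\|f\|_1 . \qedhere
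\]
\end{proof}

\begin{proof}[Proof of (ii)]
Take $g$ and $\mu$ from \eqref{def}. Lemma~\ref{carleson} gives the bounds for $\mu$. Since $E_kf\to f$ a.e., Lemma~\ref{stopping}(a) gives $\|g\|_\infty\le A$. The support of $g$ is compact because $F$ vanishes outside the bounded set $\Omega$. As $\sum_k\|m_k\|_1<\infty$, the identity \eqref{tele} yields
\[
S_{\mu,\PP}=\lim_{N\to\infty}\sum_{k<N}\PP_{t_{k+1}}m_k=\lim_{N\to\infty}\PP_{t_N}F_N=F\qquad\text{in } L^1(\RR).
\]
The last step holds by Lemma~\ref{kernel}, since $\|\PP_{t_N}F_N-F\|_1\le\|F_N-F\|_1+\|\PP_{t_N}F-F\|_1$. Thus $f=g+S_{\mu,\PP}$, and Theorem~\ref{main} is proved.
\end{proof}

The same functions $F_k$ give the heat kernel version of (ii), which was obtained in \cite{CDLSY} by subordination; see also \cite[Theorem 1.2]{CDLSY2}.

\begin{thm}
Part {\rm(ii)} of Theorem~\ref{main} remains true with $\int_{\RP}\HH_{t^2}(x,y)\,d\mu(y,t)$ in place of $S_{\mu,\PP}(x)$.
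\end{thm}

\begin{proof}
In \eqref{def} take $m_k=F_{k+1}-e^{-3t_{k+1}^2\LL}F_k$. We have $0\le\HH_{3t^2}(x,y)\le Cp_t(x-y)$, and integrating \eqref{heat} in $y$ gives $0\le1-e^{-s\LL}1(x)\le C(\sqrt s/\rho(x))^\delta$. So the proof of Lemma~\ref{carleson} applies, and $e^{-s\LL}F\to F$ in $L^1$ as $s\to0$, as in Lemma~\ref{kernel}. Since $4t_{k+1}^2=t_k^2$,
\[
\sum_{k<N}e^{-t_{k+1}^2\LL}m_k=e^{-t_N^2\LL}F_N\longrightarrow F\qquad\text{in } L^1(\RR). \qedhere
\]
\end{proof}

\medskip
\noindent{\bf Remarks.}
(1) The reverse H\"older condition enters the proof of (ii) only through \eqref{mass}. For $V=0$ and any $n\ge1$, the term $II_k$ vanishes and Lemma~\ref{stopping}(b) is not needed. What remains is a proof of the classical theorem that a compactly supported BMO function is a bounded function plus the Poisson balayage of a finite Carleson measure.

(2) The argument relies on the description \eqref{osc}--\eqref{big} of $\BMOL(\RR)$ by ordinary averages. It does not cover arbitrary nonnegative $V\in L^1_{\rm loc}(\RR)$ or the abstract operators of \cite{CDLSY2}, for which the space is defined through the semigroup.

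\end{document}
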